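\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{{\bf Signed Riesz capacity and Wolff potentials: a proof without $T(b)$ or $T(1)$ theorems.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{main}{Theorem}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ca}{C_{\frac23(n-\alpha),\frac32}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mateu, Prat and Verdera that, for $0<\alpha<1$,
the kernel $x/|x|^{1+\alpha}$ in $\Rn$ generates a capacity comparable to $\Ca$. A
finite dimensional minimization replaces the non-homogeneous $T(b)$ theorem. A fixed point
argument replaces the $T(1)$ theorem, the weak type estimate and its dualization.
\end{abstract}

\section{Introduction.}

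Let $n\geq1$, $0<\alpha<1$, and let $k(x)=x/|x|^{1+\alpha}$ be the signed Riesz kernel in
$\Rn$. This paper concerns the capacity
$$\gamma_\alpha(K)=\sup|\langle T,1\rangle|$$
of a compact set $K\subset\Rn$. Here $T$ runs over the distributions supported on $K$ for
which every component of $k*T$ lies in the unit ball of $L^\infty(\Rn)$. Allowing only
positive measures $T$ defines the capacity $\gamma_{\alpha,+}(K)$.

Prat \cite{P1} showed that $\gamma_\alpha$ vanishes on compact sets of finite
$\alpha$-dimensional Hausdorff measure. Mateu, Prat and Verdera \cite{MPV} then identified
$\gamma_\alpha$, up to constants, with one of the Riesz capacities
$$C_{s,p}(K)=\inf\bigl\{\|\varphi\|_p^p:\ \varphi\in C_c^\infty(\Rn),\
\varphi*|x|^{s-n}\geq1\text{ on }K\bigr\}.$$
Our purpose is to give a simpler proof of their result.

\begin{main}
Let $0<\alpha<1$. There is a constant $C=C(n,\alpha)$ such that every compact set
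$K\subset\Rn$ satisfies
$$C^{-1}\Ca(K)\leq\gamma_{\alpha,+}(K)\leq\gamma_\alpha(K)\leq C\,\Ca(K).$$
\end{main}

As noted in \cite{MPV}, the semiadditivity and the bilipschitz invariance of
$\gamma_\alpha$ follow.

The original proof first obtains $\gamma_\alpha\leq C\gamma_{\alpha,+}$ by adapting Tolsa's
work on analytic capacity \cite{T2}. This needs a long localization argument and the
$T(b)$ theorem of Nazarov, Treil and Volberg \cite{NTV2}, with its suppressed kernels and
random lattices. The lower bound for $\gamma_{\alpha,+}$ comes from the non-homogeneous
$T(1)$ theorem, the weak $(1,1)$ inequality and the duality argument of Davie and
{\O}ksendal \cite{DO}. Later Prat \cite{P2} shortened the localization argument and,
building on \cite{Vo}, proved $\gamma_\alpha\leq C\gamma_{\alpha,+}$ for $0<\alpha<n$. The
lower bound was extended to that range in \cite{ENV1}, and other kernels were treated in
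\cite{AE} and \cite{CP}. All these papers rely on non-homogeneous Calder\'on--Zygmund
theory.

The proof below uses none of that theory. Its main point is Lemma \ref{positive}, which
turns a signed measure on a finite set into a positive measure with the same total mass and
with control of the Riesz potential. One minimizes a suitable functional, and shows that a
measure with a negative atom can be improved by multiplying it by an explicit function. For
the lower bound we solve the equation $w=(1-|k*(w\mu)|/N)_+$, whose form forces the
potential of $w\mu$ to be bounded on the support of $w\mu$. I have not found these two
devices in the literature, although variational arguments for positive measures are
familiar in the subject (see \cite{T1}, \cite{ENV2}).

The remaining ideas are known. Symmetrization is due to Melnikov \cite{Me} and, for the
kernel $k$, to Prat \cite{P1}. Localization is deduced from a growth estimate, as in
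\cite{P2}. The reduction to a measure of controlled variation is a form of the induction
on scales of \cite{MTV} and \cite{T2}. We prove all of these steps in full. Besides
textbook analysis, the only result we quote is Wolff's description of $C_{s,p}$ by
energies, which is also quoted in \cite{MPV} and involves no signed kernel.

Section 2 fixes notation and treats symmetrization. Section 3 deals with localization and
Section 4 with the passage to positive measures. The Theorem is proved in Section 5.

The letters $C,c$ denote positive constants depending only on $n$ and $\alpha$, and
$A\approx B$ stands for $cB\leq A\leq CB$. Balls are closed, dyadic cubes are half-open,
and $\ell(Q)$ is the side length of a cube $Q$. All measures are finite, and $\|\nu\|$ is
the total variation of $\nu$.

\section{Preliminaries.}

\subsection{Riesz potentials and maximal functions.}

Put $k(0)=0$ and $R\nu=k*\nu$. We evaluate $R\nu$ pointwise only when $\nu$ has finite
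support, or has a bounded density with compact support. In the latter case $R\nu$ is
continuous.

Fix a smooth even function $0\leq\chi\leq1$ with $\chi(x)=0$ for $|x|\leq1/4$ and
$\chi(x)=1$ for $|x|\geq1/2$. For $r>0$ set
$$k_r(x)=\chi(x/r)k(x),\qquad R_r\nu=k_r*\nu,\qquad R_*\nu=\sup_{r>0}|R_r\nu|.$$
Then $|R\nu|\leq R_*\nu$, and for each multi-index $s$
\begin{equation}\label{kernel}
|\partial^sk_r(x)|\leq C_s(r+|x|)^{-\alpha-|s|}.
\end{equation}
We also fix a smooth even mollifier $\eta\geq0$, supported in the unit ball, and write
$\eta_r(x)=r^{-n}\eta(x/r)$.

Error terms will be controlled by the kernel
$$P_t(x)=\frac{t^{1-\alpha}}{t+|x|},\qquad t>0.$$
If $\tau$ is a positive measure with $\tau(B(x,r))\leq\theta r^\alpha$ for all $r\geq t$,
then summing over dyadic annuli and using $\alpha<1$ gives
\begin{equation}\label{tail}
\int P_t(x-y)\,d\tau(y)\leq C\theta.
\end{equation}

For positive measures $\tau,\mu$ and $x\in\supp\tau$ let
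$M_\tau\mu(x)=\sup_{r>0}\mu(B(x,r))/\tau(B(x,r))$. The centred maximal theorem
\cite[Theorem 2.19]{Ma} says that, for $t>0$ and $g\geq0$,
\begin{equation}\label{maximal}
\tau\{M_\tau\mu>t\}\leq C\|\mu\|/t,\qquad
\|M_\tau(g\tau)\|_{L^2(\tau)}\leq C\|g\|_{L^2(\tau)}.
\end{equation}

\subsection{Wolff potentials.}

For a positive measure $\mu$ and $t\geq0$ define
\begin{equation}\label{W}
W_t^\mu(x)=2\alpha\int_0^\infty\frac{\mu(B(x,r))^2}{(t+r)^{2\alpha+1}}\,dr
=\iint\frac{d\mu(y)\,d\mu(z)}{(t+\max(|x-y|,|x-z|))^{2\alpha}}.
\end{equation}
The two expressions agree by Fubini's theorem. The function $W_t^\mu(x)$ is continuous in
$(t,x)$ for $t>0$, and it increases to $W_0^\mu(x)$ as $t\downarrow0$. By the triangle
inequality,
\begin{equation}\label{shift}
W^\mu_{t+|x-x'|}(x')\leq W_t^\mu(x).
\end{equation}
Let $L=L(x,y,z)$ be the diameter of $\{x,y,z\}$ and put
$$E_t(\mu)=\iiint(t+L)^{-2\alpha}\,d\mu(x)\,d\mu(y)\,d\mu(z).$$
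Since $L/2\leq\max(|x-y|,|x-z|)\leq L$, we have
$E_t(\mu)\leq\int W_t^\mu\,d\mu\leq4E_t(\mu)$.

Up to the factor $2\alpha$, $W_0^\mu$ is the Wolff potential with indices
$s=\frac23(n-\alpha)$ and $p=\frac32$. Wolff's theorem (\cite{HW}, \cite[Section 4.5]{AH})
therefore reads
\begin{equation}\label{wolff}
\Ca(K)\approx\sup\bigl\{E_0(\mu)^{-1/2}:\ \mu\text{ a probability measure on }K\bigr\}.
\end{equation}

\subsection{Symmetrization of the kernel.}

The link between $R$ and $E_0$ is Prat's estimate \cite{P1} for
$$p_\alpha(x,y,z)=k(x-y)\cdot k(x-z)+k(y-z)\cdot k(y-x)+k(z-x)\cdot k(z-y).$$
As in \cite{AE}, we prove it by expressing $p_\alpha$ through the angles of a triangle.

\begin{lemma}\label{sym}
We have $p_\alpha(x,y,z)\approx L(x,y,z)^{-2\alpha}$, except when $x=y=z$, in which case
$p_\alpha=0$.
\end{lemma}

\begin{proof}
If exactly two of the points coincide, then $p_\alpha=L^{-2\alpha}$. Three distinct points
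form a triangle, possibly flat, with sides $a\leq b\leq L$ and opposite angles
$\omega_1\leq\omega_2\leq\omega_3$. Then
$$(abL)^\alpha p_\alpha=a^\alpha\cos\omega_1+b^\alpha(\cos\omega_2+\cos\omega_3)
+(L^\alpha-b^\alpha)\cos\omega_3.$$
Here $\cos\omega_1\geq1/2$ and $\cos\omega_3=-\cos(\omega_1+\omega_2)\geq-\cos\omega_1$.
The law of sines and the concavity of $t^\alpha$ give
\begin{gather*}
0\leq\cos\omega_2+\cos\omega_3\leq\omega_1\leq2\sin\omega_1\leq2a/b,\\
0\leq L^\alpha-b^\alpha\leq(a+b)^\alpha-b^\alpha\leq(2^\alpha-1)a^\alpha.
\end{gather*}
Hence $(1-2^{\alpha-1})a^\alpha\leq(abL)^\alpha p_\alpha\leq4a^\alpha$. Since
$L/2\leq b\leq L$, the lemma follows.
\end{proof}

\section{Growth and localization of Riesz potentials.}

Say that a smooth function $\psi$ is \emph{adapted} to a cube $Q$ if it is supported in
$2Q$ and $|\partial^s\psi|\leq\ell(Q)^{-|s|}$ for $|s|\leq2n$. The next lemma is a version
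of the growth and localization estimates of \cite{P1}, \cite{MPV} and \cite{P2}.

\begin{lemma}\label{local}
Let $f\in C_c^\infty(\Rn)$ and let $\psi$ be adapted to $Q$. Then
\begin{enumerate}
\item[(a)] $|\int\psi f|\leq C\ell(Q)^\alpha\|Rf\|_\infty$,
\item[(b)] $\|R_*f\|_\infty\leq C\|Rf\|_\infty$,
\item[(c)] $\|R(\psi f)\|_\infty\leq C\|Rf\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By translation and dilation we may take $Q$ to be the unit cube. The Fourier transform
of $k$ is $\kappa\,\xi|\xi|^{\alpha-n-1}$ with $\kappa\neq0$ \cite[Chapter III, \S3]{St}.
Define a vector field $g$ by $\widehat g=\kappa^{-1}\xi|\xi|^{n-1-\alpha}\widehat\psi$, so
that $\widehat k\cdot\widehat g=\widehat\psi$. For $|s|\leq n$,
$$|\partial^s\widehat g(\xi)|\leq C|\xi|^{-\alpha}(1+|\xi|)^{-n}.$$
These are also the distributional derivatives, because those of order less than $n$ are
continuous at $0$. Fix $q\in(1,2]$ with $q\alpha<1$. The Hausdorff--Young inequality bounds
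$(1+|x|)^ng$ in $L^{q'}$, and then H\"older's inequality gives $\|g\|_1\leq C$. Parseval's
formula yields $\int\psi f=-\int g\cdot Rf$, which proves (a).

We record a consequence. Let $r>0$, and let $h$ be smooth off the origin with
\begin{equation}\label{h}
|\partial^sh(z)|\leq C|z|^{-\alpha-|s|}\min\bigl(|z|/r,\,r/|z|\bigr),\qquad|s|\leq2n.
\end{equation}
Split $h$ by a smooth partition of unity into pieces supported where $|z|\approx2^ir$,
$i\in\mathbb Z$. The $i$-th piece is $C2^{-|i|}(2^ir)^{-\alpha}$ times a function adapted to
a cube of side comparable to $2^ir$. Summing (a) over $i$ gives
$\|h*f\|_\infty\leq C\|Rf\|_\infty$.

(b) The function $k_1-k*\eta$ is smooth and odd, so it vanishes at $0$. By the mean value
theorem its derivatives of order $m\geq0$ are $O(|z|^{-\alpha-m-1})$ at infinity. After
dilation we see that $h=k_r-k*\eta_r$ satisfies (\ref{h}). Now use $R_rf=\eta_r*Rf+h*f$.

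(c) Put $r=\ell(Q)$. If $x\notin3Q$, then $\psi(\cdot)k(x-\cdot)$ is $Cr^{-\alpha}$ times a
function adapted to $Q$, and (a) bounds $R(\psi f)(x)$. If $x\in3Q$, the function
$$h(z)=(\psi(x-z)-\psi(x))\,k(z)+\psi(x)k_r(z)$$
vanishes for $|z|\geq Cr$ and satisfies (\ref{h}) by Leibniz's rule. Since
$$R(\psi f)(x)=\psi(x)\bigl(Rf(x)-R_rf(x)\bigr)+h*f(x),$$
the estimate follows from (b).
\end{proof}

\section{From signed to positive measures.}

The following lemma takes the place of the $T(b)$ theorem.

\begin{lemma}\label{positive}
Let $\nu$ be a real measure on a finite set $X\subset\Rn$ with $\nu(X)>0$. Suppose that for
some $\theta>0$
$$|\nu|\bigl(B(x,r)\setminus\{x\}\bigr)\leq\theta r^\alpha,\qquad x\in X,\ r>0.$$
Then there is a measure $\sigma$ with $0\leq\sigma\leq|\nu|$, $\sigma(X)=\nu(X)$ and
$$\int(R_*\sigma)^2\,d\sigma\leq\int(R_*\nu)^2\,d|\nu|+C\theta^2\|\nu\|.$$
\end{lemma}

\begin{proof}
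For $a\in X$ and $t>0$ let
$$\phi(y)=\phi_{a,t}(y)=\frac t{t+|y-a|}.$$
We claim that if $\lambda$ is a real measure with $|\lambda|\leq|\nu|$ and
$\int\phi\,d\lambda=0$, then
\begin{equation}\label{claim}
R_*\bigl((1-\phi)\lambda\bigr)\leq R_*\lambda+D\phi\quad\text{on }X,
\end{equation}
where $D=C\theta$.

Fix $x\in X$ and $r>0$. Put $\rho=t+|x-a|$, so that $\phi(x)=t/\rho$, and put
$u=\max(r,\rho)$. Consider
$$H(y)=(\phi(y)-\phi(x))\,(k_r-k_u)(x-y)+\phi(y)\bigl(k_u(x-y)-k_u(x-a)\bigr).$$
Because $\int\phi\,d\lambda=0$,
$$R_r\bigl((1-\phi)\lambda\bigr)(x)
=(1-\phi(x))R_r\lambda(x)+\phi(x)R_u\lambda(x)-\int H\,d\lambda.$$
The first two terms on the right form a convex combination, whose length is at most
$R_*\lambda(x)$. So it is enough to show that $\int|H|\,d|\nu|\leq C\theta\phi(x)$.

The first term of $H$ vanishes unless $0<|x-y|\leq\rho/2$. For such $y$ we have
$|\phi(y)-\phi(x)|\leq2\phi(x)|x-y|/\rho$, so this term is at most
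$2\phi(x)\rho^{-\alpha}$. By (\ref{kernel}), the second term is at most
$$C\phi(y)\rho^{-\alpha}\frac{|y-a|}{\rho+|y-a|}
\leq\frac{Ct\rho^{-\alpha}}{\rho+|y-a|}.$$
Since $t=\phi(x)\rho$ and $|x-y|\leq\rho+|y-a|$, the two bounds give
$$|H(y)|\leq C\phi(x)P_\rho(x-y).$$
Now (\ref{tail}) takes care of the integral over $X\setminus\{x\}$. As for the atom at $x$,
either $x=a$ and $H(x)=0$, or $x\neq a$ and
$|\nu|(\{x\})\leq\theta|x-a|^\alpha\leq\theta\rho^\alpha$. This proves (\ref{claim}).

The real measures $\lambda$ with $|\lambda|\leq|\nu|$ and $\lambda(X)=\nu(X)$ form a compact
subset of a finite dimensional space. The functional
$$J(\lambda)=\int\bigl((R_*\lambda)^2+3D^2\bigr)\,d|\lambda|$$
is continuous, because each $R_*\lambda(x)$ is a seminorm in $\lambda$. Let $\sigma$
minimize $J$ on that set. As $J(\sigma)\leq J(\nu)$, it only remains to prove that
$\sigma\geq0$.

Suppose that $\sigma(\{a\})<0$. The integral $\int\phi_{a,t}\,d\sigma$ tends to
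$\sigma(\{a\})<0$ as $t\to0$ and to $\sigma(X)>0$ as $t\to\infty$. So it vanishes for some
$t$, and for this $t$ the measure $(1-\phi)\sigma$ is a competitor. For $F\geq0$ and
$0\leq\phi\leq1$ one has
$$(1-\phi)\bigl((F+D\phi)^2+3D^2\bigr)\leq F^2+3D^2-\phi\bigl((F-D)^2+D^2\bigr).$$
Taking $F=R_*\sigma$ and using (\ref{claim}), we get
$$J\bigl((1-\phi)\sigma\bigr)\leq J(\sigma)-D^2\int\phi\,d|\sigma|<J(\sigma),$$
a contradiction.
\end{proof}

\section{Proof of the Theorem.}

We prove one lemma for each of the two inequalities. The first gives the upper bound.

\begin{lemma}\label{upper}
Let $f\in C_c^\infty(\Rn)$ be real, let $\delta>0$, and let $\mu$ be a positive measure with
$W_\delta^\mu\geq1$ on $\supp f$. Then
$$\Bigl|\int f\Bigr|\leq C\|\mu\|\,\|Rf\|_\infty.$$
\end{lemma}

\begin{proof}
Fix $\delta$ and a cube $Q_0$. Let $A$ be the best constant in the inequality, over all
pairs $f,\mu$ as in the statement with $\supp f\subset Q_0$. It is finite, by Lemma
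\ref{local}(a) and because $W_\delta^\mu(x)\geq1$ forces $\|\mu\|\geq\delta^\alpha$. We must
bound $A$ independently of $\delta$ and $Q_0$. Assume $A>1$, put $\ep=A^{-1/2}$, and choose
such a pair with
\begin{equation}\label{extremal}
\|Rf\|_\infty=\ep^2,\qquad\int f\geq\tfrac12\|\mu\|>0.
\end{equation}
Write $S=\supp f$. We shall replace $f$ by a discrete measure and make that measure
positive. If $\ep$ is small, the result has mass comparable to that of $\mu$ but a much
smaller Wolff potential, and the maximal theorem will rule this out.

\medskip
\emph{Step 1: Whitney type cubes.}
For $x\in S$ define $\rho(x)>\delta$ by $W^\mu_{\rho(x)}(x)=1/12$. By (\ref{shift}), $\rho$
is $1$-Lipschitz on $S$. In the double integral for $W_\delta^\mu(x)$, the pairs with
$\max(|x-y|,|x-z|)>\rho(x)/2$ contribute at most $3^{2\alpha}W^\mu_{\rho(x)}(x)\leq3/4$.
Therefore
\begin{equation}\label{near}
W_\delta^{\mu|_B}(x)\geq1/4\qquad\text{whenever }B\supset B(x,\rho(x)/2).
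\end{equation}

Let $\mathcal F$ be the family of dyadic cubes $Q$ which contain a point $\xi_Q\in S$ with
$$\rho(\xi_Q)/20<\diam Q\leq\rho(\xi_Q)/10.$$
It is finite and covers $S$. Fix one $\xi_Q$ for each $Q\in\mathcal F$ and put
$B_Q=B(\xi_Q,\frac45\rho(\xi_Q))\supset3Q$. If two of these balls meet, the Lipschitz
property shows that their radii differ by a factor of at most $9$. The balls through a given
point thus come from distinct nearby dyadic cubes of comparable size, and so
\begin{equation}\label{overlap}
\sum_{Q\in\mathcal F}{\bf1}_{B_Q}\leq C.
\end{equation}

Let $\psi$ be real and adapted to $Q\in\mathcal F$. If $x\in S\cap2Q$, then
$|x-\xi_Q|\leq\rho(\xi_Q)/5$, and hence $B(x,\rho(x)/2)\subset B_Q$. By (\ref{near}),
$\mu(B_Q)>0$ and the definition of $A$ applies to the pair $\psi f$, $2\mu|_{B_Q}$. With
Lemma \ref{local}(c) this gives
\begin{equation}\label{induction}
\Bigl|\int\psi f\Bigr|\leq2A\,\mu(B_Q)\,\|R(\psi f)\|_\infty\leq C\mu(B_Q).
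\end{equation}

\medskip
\emph{Step 2: the cheapest cover.}
Call a dyadic cube \emph{admissible} if it contains a member of $\mathcal F$, and give it
the cost
$$b(Q)=\begin{cases}\min\bigl(\ep\,\ell(Q)^\alpha,\ \mu(B_Q)\bigr),&Q\in\mathcal F,\\
\ep\,\ell(Q)^\alpha,&Q\notin\mathcal F.\end{cases}$$
By (\ref{induction}) and Lemma \ref{local}(a),
\begin{equation}\label{cost}
\Bigl|\int\psi f\Bigr|\leq Cb(Q)\qquad\text{if $Q$ is admissible and $\psi$ is adapted to $Q$.}
\end{equation}
Costs are positive, and only finitely many admissible cubes cost less than a given amount.
So there is a cover of $S$ by admissible cubes $Q_1,\dots,Q_m$ with least total cost, and
these cubes are disjoint. Let $x_j$, $\ell_j$ and $b_j$ be the centre, side and cost of
$Q_j$. Put $X=\{x_1,\dots,x_m\}$ and $\tau=\sum b_j\delta_{x_j}$. Comparing with the cover
$\mathcal F$ and using (\ref{overlap}), we get $\|\tau\|\leq C\|\mu\|$.

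Every dyadic cube $Q$ satisfies $\sum_{Q_j\subset Q}b_j\leq\ep\,\ell(Q)^\alpha$, since
otherwise replacing these $Q_j$ by $Q$ would lower the cost. Also, disjointness gives
$|x_i-x_j|\geq(\ell_i+\ell_j)/2$ for $i\neq j$. So if $r\geq\ell_i/2$, each $Q_j$ centred in
$B(x_i,r)$ has side at most $2r$, and lies in one of the boundedly many dyadic cubes with
side in $[2r,4r)$ that meet this ball. Consequently
\begin{equation}\label{growth}
\tau(B(x_i,r))\leq C\ep r^\alpha,\qquad r\geq\ell_i/2.
\end{equation}
For smaller $r$ the ball contains no point of $X$ other than $x_i$.

\medskip
\emph{Step 3: discretization.}
We use the partition of unity of Harvey and Polking \cite{HP}. Number the cubes so that
$\ell_1\geq\ell_2\geq\cdots$. Choose $0\leq\psi_j\leq1$, equal to $1$ on $Q_j$, with
$c\psi_j$ adapted to $Q_j$, and set $\varphi_j=\psi_j\prod_{i<j}(1-\psi_i)$. Then
$\sum\varphi_j=1$ on $S$. A point lies in boundedly many $2Q_i$ of each size, so
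$\sum_{i\leq j}|\partial^s\psi_i|\leq C\ell_j^{-|s|}$ for $1\leq|s|\leq2n$. By Leibniz's
rule, $c\varphi_j$ is adapted to $Q_j$. Define
$$a_j=\int\varphi_jf,\qquad\nu=\sum_ja_j\delta_{x_j}.$$
From (\ref{extremal}), (\ref{cost}) and Lemma \ref{local}(a),
\begin{equation}\label{nu}
\nu(X)\geq\tfrac12\|\mu\|,\qquad|\nu|\leq C\tau,\qquad|a_j|\leq C\ep^2\ell_j^\alpha.
\end{equation}

We claim that on $X$
\begin{equation}\label{error}
R_*\nu\leq C(\ep^2+V),\qquad\text{where }V(x)=\sum_jb_jP_{\ell_j}(x-x_j).
\end{equation}
Let $x\in X$ and $r>0$. Lemma \ref{local}(b) gives $|R_rf(x)|\leq C\ep^2$, and
$R_r\nu(x)-R_rf(x)$ is the sum of the terms
$$e_j=a_jk_r(x-x_j)-R_r(\varphi_jf)(x)
=\int\bigl(k_r(x-x_j)-k_r(x-y)\bigr)\varphi_j(y)f(y)\,dy.$$
If $x\notin3Q_j$, then by (\ref{kernel}) the factor multiplying $f$ is
$C\ell_j(\ell_j+|x-x_j|)^{-1-\alpha}$ times a function adapted to $Q_j$. Hence
$|e_j|\leq Cb_jP_{\ell_j}(x-x_j)$ by (\ref{cost}).

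If $x\in3Q_j$, then $|e_j|\leq C\ep^2$. Indeed, $R_r(\varphi_jf)$ is controlled by parts (b)
and (c) of Lemma \ref{local}, and $a_jk_r(x-x_j)$ by (\ref{nu}), since $x=x_j$ or
$|x-x_j|\geq\ell_j/2$. By (\ref{overlap}), only boundedly many of these $Q_j$ belong to
$\mathcal F$. For the others $b_j=\ep\ell_j^\alpha$, so that
$\ep^2\leq Cb_jP_{\ell_j}(x-x_j)$. This proves (\ref{error}).

Since $P_{\ell_j}$ is radially decreasing, (\ref{growth}) and (\ref{tail}) give
$$\int P_{\ell_j}(x-x_j)V(x)\,d\tau(x)\leq C\ep\,M_\tau(V\tau)(x_j).$$
Multiply by $b_j$, sum, and use (\ref{maximal}) to obtain
$$\int V^2\,d\tau\leq C\ep\int M_\tau(V\tau)\,d\tau
\leq C\ep\|\tau\|^{1/2}\|V\|_{L^2(\tau)}.$$
Thus $\int V^2d\tau\leq C\ep^2\|\mu\|$, and therefore
$\int(R_*\nu)^2\,d|\nu|\leq C\ep^2\|\mu\|$.

\medskip
\emph{Step 4: conclusion.}
By (\ref{growth}) and (\ref{nu}), Lemma \ref{positive} applies to $\nu$ with $\theta=C\ep$.
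It provides $\sigma=\sum\sigma_j\delta_{x_j}$ with
$$0\leq\sigma_j\leq C\ep^2\ell_j^\alpha,\qquad\|\sigma\|\geq\tfrac12\|\mu\|,\qquad
\int|R\sigma|^2\,d\sigma\leq C\ep^2\|\mu\|.$$
The triple integral of $p_\alpha$ against $\sigma$ equals $3\int|R\sigma|^2d\sigma$.
Treating the triples $x=y=z$ separately, we deduce from Lemma \ref{sym} that
\begin{equation}\label{small}
\sum_j\sigma_jW^\sigma_{\ell_j}(x_j)\leq C\int|R\sigma|^2\,d\sigma
+\sum_j\sigma_j^3\ell_j^{-2\alpha}\leq C\ep^2\|\mu\|.
\end{equation}
Divide the indices with $\sigma_j>0$ into three classes.
\begin{enumerate}
\item $Q_j\notin\mathcal F$. Here $\sigma_j\leq C\ep b_j$, so this class has $\sigma$-mass
at most $C\ep\|\mu\|$.
\item $Q_j\in\mathcal F$ and $M_\sigma\mu(x_j)>\ep^{-1/2}$. By (\ref{maximal}) this class
has mass at most $C\ep^{1/2}\|\mu\|$.
\item $Q_j\in\mathcal F$ and $M_\sigma\mu(x_j)\leq\ep^{-1/2}$. With $\xi=\xi_{Q_j}$ we have
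$\ell_j+|x_j-\xi|\leq\rho(\xi)$, so (\ref{shift}) and (\ref{W}) give
$$\tfrac1{12}=W^\mu_{\rho(\xi)}(\xi)\leq W^\mu_{\ell_j}(x_j)
\leq\ep^{-1}W^\sigma_{\ell_j}(x_j).$$
By (\ref{small}) this class has mass at most $C\ep\|\mu\|$.
\end{enumerate}
Adding up, $\frac12\|\mu\|\leq\|\sigma\|\leq C\ep^{1/2}\|\mu\|$. Hence $A=\ep^{-2}\leq C$.
\end{proof}

The second lemma gives the lower bound. Its proof starts from the polarized form of
symmetrization, used for the Cauchy kernel in \cite{Ve}. It ends with a direct proof of a
known inequality of Cotlar type (see \cite{NTV1}, \cite{EN}).

\begin{lemma}\label{lower}
Let $\mu\neq0$ be a positive measure with continuous, compactly supported density, such that
$W_0^\mu\leq1$ on $\Rn$. Then there is a measure $\nu$ with $0\leq\nu\leq\mu$,
$\|\nu\|\geq\|\mu\|/2$ and $\|R\nu\|_\infty\leq C$.
\end{lemma}

\begin{proof}
For any measure $0\leq\nu\leq\mu$, Lemma \ref{sym} gives
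$$\int|R\nu|^2d\mu+2\int R\nu\cdot R\mu\,d\nu
=\iiint p_\alpha\,d\mu\,d\nu\,d\nu\leq CE_0(\mu)\leq C\|\mu\|.$$
The case $\nu=\mu$ shows that $\int|R\mu|^2d\mu\leq C\|\mu\|$. The Cauchy--Schwarz
inequality then yields $\int|R\nu|^2d\mu\leq C\|\mu\|$ in general. So there is
$N=N(n,\alpha)$ with
$$\int|R\nu|\,d\mu\leq\tfrac12N\|\mu\|\qquad\text{whenever }0\leq\nu\leq\mu.$$

Consider the map
$$w\longmapsto\bigl(1-|R(w\mu)|/N\bigr)_+$$
on the closed convex set of continuous functions $w:\supp\mu\to[0,1]$. It sends this set
continuously into itself, and its image is equicontinuous, because $k$ is locally integrable
and $\mu$ has bounded density. By Schauder's theorem it has a fixed point $w$. Put
$\nu=w\mu$. Then
$$\|\mu\|-\|\nu\|=\int(1-w)\,d\mu\leq\frac1N\int|R\nu|\,d\mu\leq\tfrac12\|\mu\|.$$
Moreover $|R\nu|<N$ where $w>0$, so $|R\nu|\leq N$ on $\supp\nu$.

It remains to bound $R\nu$ at a point outside $\supp\nu$, which we may take to be $0$. We
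have
\begin{equation}\label{cotlar}
\int\frac{R\nu(y)-R\nu(0)}{|y|}\,d\nu(y)=\frac12\iint G(y,z)\,d\nu(y)\,d\nu(z),
\end{equation}
with the symmetric kernel
$$G(y,z)=\frac{k(z)-k(z-y)}{|y|}+\frac{k(y)-k(y-z)}{|z|}.$$
For $|y|\leq|z|$ it satisfies
$$|G(y,z)|\leq C|y|^{-\alpha}|z|^{-1}\leq C|y|^{-1}P_{|y|}(z).$$
When $|z|\geq2|y|$, this follows by applying the mean value theorem to the first fraction
and the size bound for $k$ to the second. When $|z|<2|y|$, it follows from
$$G(y,z)=\frac{k(z)}{|y|}+\frac{k(y)}{|z|}+\frac{|z|-|y|}{|y||z|}\,k(y-z).$$
Now $W_0^\mu\leq1$ implies $\nu(B(0,r))\leq r^\alpha$ for all $r$. By (\ref{tail}) and
symmetry, the right side of (\ref{cotlar}) has length at most $C\int|y|^{-1}d\nu(y)$.
Dividing by this integral, which is finite and positive, we get $|R\nu(0)|\leq N+C$.
\end{proof}

\begin{proof}[Proof of the Theorem]
We may assume $K\neq\emptyset$. The middle inequality is trivial.

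For the first one, let $\mu$ be a probability measure on $K$ with $E=E_0(\mu)<\infty$. The
set $F=\{x\in K:W_0^\mu(x)\leq8E\}$ is compact by lower semicontinuity, and
$\mu(F)\geq1/2$ by Chebyshev's inequality. Given $x\in\Rn$, let $x'$ be a nearest point of
$F$. Then $|x'-y|\leq2|x-y|$ for $y\in F$, whence
$$W_0^{\mu|_F}(x)\leq4W_0^\mu(x')\leq32E.$$
By Jensen's inequality in the first expression of (\ref{W}), mollification preserves this
bound. So Lemma \ref{lower} applies to $(32E)^{-1/2}\eta_r*(\mu|_F)$. It gives positive
measures $\nu_r$, supported within distance $r$ of $K$, with $\|\nu_r\|\approx E^{-1/2}$ and
$\|R\nu_r\|_\infty\leq C$. Along a sequence $r\to0$ they converge weakly to a measure $\nu$
on $K$, and $R\nu_r\to k*\nu$ as distributions. Hence
$\gamma_{\alpha,+}(K)\geq cE^{-1/2}$, and (\ref{wolff}) gives the first inequality.

For the last one, let $\delta>0$ and let $\mu_\delta$ minimize $E_\delta$ among probability
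measures on $K$. A minimizer exists because the kernel is continuous. Write
$I_\delta=E_\delta(\mu_\delta)$. Varying $\mu_\delta$ towards the unit mass at $x\in K$
shows that
$$W_\delta^{\mu_\delta}(x)\geq
\iint(\delta+L(x,y,z))^{-2\alpha}\,d\mu_\delta(y)\,d\mu_\delta(z)\geq I_\delta.$$
By continuity, $\mu=2I_\delta^{-1/2}\mu_\delta$ satisfies $W_\delta^\mu\geq1$ on a
neighbourhood of $K$. Let $T$ be a distribution as in the definition of $\gamma_\alpha(K)$.
Applying Lemma \ref{upper} to the real and imaginary parts of $\eta_r*T$, with $r$ small, we
obtain $|\langle T,1\rangle|\leq CI_\delta^{-1/2}$. Thus
$$\gamma_\alpha(K)\leq CI^{-1/2},\qquad\text{where }I=\sup_{\delta>0}I_\delta\in(0,\infty].$$
Let $\mu_0$ be a weak limit of $\mu_\delta$ along a sequence $\delta\to0$. For each $t>0$ we
have $E_t(\mu_0)=\lim E_t(\mu_\delta)\leq I$, so $E_0(\mu_0)\leq I$ by monotone convergence.
By (\ref{wolff}),
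$$\gamma_\alpha(K)\leq CE_0(\mu_0)^{-1/2}\leq C\,\Ca(K),$$
as required.
\end{proof}

\end{document}
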